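\documentclass[onecolumn,amsmath,amssymb,aps,prc,nofootinbib]{revtex4-2}
\usepackage{bm}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Foliation-independent relativistic quantum molecular dynamics
for Gaussian wave packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a mean-field dynamics of $N$ Gaussian wave packets with
density-dependent scalar and vector potentials whose world lines do not depend
on the spacetime foliation. In relativistic quantum molecular dynamics, such a
dependence has been considered unavoidable for finitely many interacting
degrees of freedom. Our equations of motion follow from a Poincar\'e-invariant
action in which the velocity dependence of the packet profile is varied in
full. They satisfy a weak mass-shell condition and conserve all ten Poincar\'e
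charges exactly. Although the action is nonlocal in time, we prove that
positions and velocities on any spacelike hypersurface determine a unique
solution for all times within a prescribed velocity bound. This holds for any
$N$ and any bound on the kinetic energy, provided that the potentials are
sufficiently weak compared with the mass. The result is a cluster-separable
system of $6N$ ordinary differential equations that gives the same world lines
in every foliation. Its forces are the limit of a geometrically convergent
iteration, whose first step yields a closed-form pair force for linear
potentials. We do not establish that nuclear parameters satisfy the
weak-potential conditions.
\end{abstract}

\maketitle

\section{Introduction}

Quantum molecular dynamics (QMD)~\cite{Aichelin} describes a heavy-ion
collision event by event through the centroids of Gaussian wave packets. Its
relativistic extension (RQMD)~\cite{Sorge,Maruyama,Marty} starts from $8N$
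variables and removes $2N$ of them by mass-shell and time-fixation
constraints. The time fixations decide which points on different world lines
interact, so they become part of the model. If they refer to an external
vector, they single out a frame. If they refer to the total momentum, distant
particles can influence an isolated cluster~\cite{SMG,Samuel}.

Nara, Jinno, and Murase~\cite{NJM} recently derived covariant equations of
motion (EoMs) for wave packets with scalar and vector potentials from a
variational principle. Their model, RQMD2, keeps the spatial integral over the
nonlinear density-dependent potential and approximates it efficiently. They
point out three limitations of the formulation. The world lines depend on an
externally chosen foliation. The velocity dependence of the Lorentz-contracted
profile is omitted in the variation, which violates the weak mass-shell
constraints. Energy--momentum conservation is not guaranteed for nonuniform
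foliations. They regard the first limitation as unavoidable for a finite
number of interacting degrees of freedom. Zhao, Aichelin, and
Bratkovskaya~\cite{ZAB} subsequently developed a frame-independent constraint
dynamics with two-body scalar and vector potentials. They note that the
dependence of the trajectories on the time constraints has not been settled
rigorously, and examine it numerically.

The no-interaction theorem~\cite{CJS,Leutwyler} does not exclude a
foliation-independent dynamics, because it assumes that the physical positions
are canonical coordinates. Without this assumption, one may look for
Newtonian-type equations with invariant world lines. This is the program of
predictive relativistic mechanics~\cite{Currie,Hill,Bel,DrozVincent}. Exact
models are known for two particles and in one spatial dimension, while general
systems are usually treated by formal expansions~\cite{DST}. Invariant world
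lines also follow from action-at-a-distance
theories~\cite{Fokker,WF,VanDam}, but there it is difficult to identify the
data that determine a solution. In electrodynamics, Driver~\cite{Driver79}
proved uniqueness from instantaneous data for two widely separated equal
charges starting at rest on a line, and Zhdanov~\cite{Zhdanov} studied the
convergence of an iterative reduction of the retarded two-body problem. Bauer,
Deckert, and D\"urr~\cite{BDD} used a fixed-point problem for the fields to
obtain solutions for $N$ extended charges on finite time intervals, with the
motion prescribed outside the interval.

In this work, we remove all three limitations, the first under a
weak-potential condition. We write the density functional of RQMD as an
action-at-a-distance theory and prove that it reduces exactly to $6N$ ordinary
differential equations. The reduction holds in three dimensions, for all
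times, and on arbitrary spacelike hypersurfaces. It does not require the
packets to separate or the potential energy to be small compared with the
kinetic energy. To our knowledge, no earlier RQMD formulation has been shown
to be foliation independent, cluster separable, and exactly conservative. The
use of exponentially weighted norms for such a reduction comes from the theory
of equations with small delays, due to Ryabov and
Driver~\cite{Driver68,Chicone}. The additional tasks here are to treat all
hypersurfaces at once, to control the dependence on $N$, and to bound the
velocities in a theory that is nonlocal in time.

Section~\ref{sec:old} evaluates the foliation dependence of the existing
force. Section~\ref{sec:new} gives the new formulation and the reduction.
Explicit forces are derived in Sec.~\ref{sec:app}, and Sec.~\ref{sec:sum}
summarizes the results. The longer proofs are in the appendices. We use $c=1$
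and the metric $(+,-,-,-)$, and consider one species of mass $m$.

\section{Foliation dependence of the mean-field force}
\label{sec:old}

We first determine the order at which the foliation enters the EoMs of
Ref.~\cite{NJM}. A packet with four-velocity $u$ has the profile
\begin{equation}
 \tilde g(r;u)=\frac{1}{(2\pi L)^{3/2}}\exp\frac{r^2-(u\cdot r)^2}{2L}.
\end{equation}
For the foliation $\hat s(x)=\hat a\cdot x$ and the scalar potential
$U_s(x)=c_s\sum_j\tilde g(x-x_j;u_j)$, the momentum equation is
\begin{equation}
 \frac{dp_i^\mu}{d\tau_i}=(u_i\cdot\hat a)\int d^4x\,
 \delta\bigl((x-x_i)\cdot\hat a\bigr)\,\tilde g(x-x_i;u_i)\,
 \partial^\mu U_s(x)
 \label{eq:old}
\end{equation}
to first order in $c_s$. At this order, the right-hand side may be evaluated
on straight world lines.

Let packet 1 rest at the origin. Let packet 2 move along the $z$ axis with
speed $v$ and Lorentz factor $\gamma$, passing the transverse position
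$\bm b$ at $t=0$. For $\hat a\propto(1,0,0,\beta)$, Eq.~\eqref{eq:old} at the
origin averages over the plane $t=\beta z$. The Gaussian integrals give
\begin{equation}
 m\frac{d\bm u_1}{d\tau_1}
 =-\frac{c_s\bm b}{2L}\,\frac{e^{-\bm b^2/4L}}{(4\pi L)^{3/2}}
 \sqrt{\frac{2}{1+\gamma^2(1-v\beta)^2}}+O(c_s^2).
 \label{eq:oldforce}
\end{equation}
The square root equals one for the center-of-mass foliation and
$\sqrt{2/(1+\gamma^2)}$ for the target foliation. At
$\sqrt{s_{NN}}=4.5$~GeV we have $\gamma\simeq10.5$, and the two accelerations
at the same event differ by a factor of about 7.4. The foliation dependence is
thus of the same order as the force. It cancels in the first-order impulse,
\begin{equation}
 \Delta\bm p_1=-\frac{c_s}{\gamma v}\,\frac{\bm b}{2L}\,
 \frac{e^{-\bm b^2/4L}}{4\pi L},
 \label{eq:impulse}
\end{equation}
which is consistent with the weak dependence of the final spectra found in
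Ref.~\cite{NJM}.

\section{Variational formulation without a foliation}
\label{sec:new}

\subsection{Action and equations of motion}

The foliation enters Eq.~\eqref{eq:old} through the $\delta$ function. We
replace it by a Gaussian in the rest-frame time of the packet:
\begin{equation}
 K(r;u)=\frac{e^{-(u\cdot r)^2/2L}}{\sqrt{2\pi L}}\,\tilde g(r;u),
 \qquad \int d^4r\,K(r;u)=1.
\end{equation}
This four-dimensional Gaussian is familiar from the covariant oscillator quark
model~\cite{KimNoz}. We collect the scalar density and the vector current in
$n^A=(\rho_s,J^\mu)$ and define
\begin{equation}
 n^A(y)=\sum_{i=1}^N\int d\tau\,K_i^A(y,\tau),\qquad
 K_i^A(y,\tau)=q^A(u_i(\tau))\,K\bigl(y-x_i(\tau);u_i(\tau)\bigr),
 \label{eq:n}
\end{equation}
where $q^A(u)=(1,u^\mu)$ and $\tau$ is the proper time. For straight world
lines, Eq.~\eqref{eq:n} gives $\rho_s=\sum_i\tilde g(y-x_i;u_i)$ and
$J^\mu=\sum_iu_i^\mu\tilde g(y-x_i;u_i)$, which are the densities used in
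RQMD2.

Let $\cF(n)$ be a Lorentz-invariant interaction energy density with
$\cF\to0$ as $n\to0$. The action and the single-particle potentials are
\begin{equation}
 S=-m\sum_i\int d\tau_i-\int d^4y\,\cF(n(y)),\qquad
 U_A=(U_s,U_\mu)=\frac{\partial\cF}{\partial n^A}.
 \label{eq:S}
\end{equation}
The density-dependent Skyrme potentials of Ref.~\cite{NJM} correspond to
$\cF=\int_0^{\rho_s}U_s^d(\rho)d\rho+\int_0^{\sqrt{J^2}}U_v^d(\rho)d\rho$.
The $\sigma$-$\omega$ model in the local density approximation also has the
form~\eqref{eq:S} once the meson fields are eliminated.\footnote{One may
append $u^\mu u^\nu$ and finitely many higher tensors to $q^A$, which gives
velocity-dependent potentials polynomial in $u_i\cdot u_j$. The proofs in this
section are unchanged.}

A variation of the world lines on a finite interval changes the last term of
$S$ by $-\int d^4y\,U_A\delta n^A$, which is finite. Each packet therefore
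extremizes $-\int M\,d\tau$ at fixed $U_A$, where
\begin{equation}
 M(x,u)=m+\int d^4y\,U_A(y)\,q^A(u)\,K(y-x;u).
 \label{eq:M}
\end{equation}
The Euler--Lagrange equations of $M\sqrt{\dot x^2}$, with
$u=\dot x/\sqrt{\dot x^2}$, are
\begin{equation}
 \frac{dp_{i\mu}}{d\tau_i}=\frac{\partial M}{\partial x_i^\mu},\qquad
 p_{i\mu}=Mu_{i\mu}+\Delta_{i\mu}{}^\nu\frac{\partial M}{\partial u_i^\nu},
 \label{eq:eom}
\end{equation}
where $\Delta_i^{\mu\nu}=g^{\mu\nu}-u_i^\mu u_i^\nu$. The derivative with
respect to $u_i$ acts on the profile as well, and the self-interaction is
included. By a \textit{solution} we mean $N$ twice continuously differentiable
world lines with bounded Lorentz factors that obey
Eqs.~\eqref{eq:n}--\eqref{eq:eom} for all times.

Equation~\eqref{eq:eom} implies $u_i\cdot p_i=M$, or
\begin{equation}
 \int d^4y\,K(y-x_i;u_i)\bigl\{u_i\cdot[p_i-U(y)]-m-U_s(y)\bigr\}=0.
 \label{eq:shell}
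\end{equation}
This weak mass-shell condition is exact for any acceleration. For constant
potentials we recover $p^\mu-U^\mu=(m+U_s)u^\mu$, and hence
$(p-U)^2=(m+U_s)^2$.

\subsection{Conservation laws}

We call a hypersurface $x^0=T(\bm x)$, $\bm x\in\mathbb R^3$, a \textit{slice}
if $|T(\bm x)-T(\bm x')|\le|\bm x-\bm x'|$. This notion is frame independent,
and each world line of a solution crosses each slice once. Let $\Theta$ equal
one in the past of a slice $\Sigma$ and zero in its future. For an
infinitesimal Poincar\'e transformation $\xi^\mu(x)$, we define
\begin{align}
 Q_\xi(\Sigma)={}&\sum_i\xi(x_i)\cdot p_i\big|_\Sigma
 +\int_\Sigma d\Sigma_\mu\,\xi^\mu\cF\notag\\
 &+\sum_i\int d\tau\,d^4y\,[\Theta(x_i(\tau))-\Theta(y)]\,
 U_A(y)\,\cL_\xi K_i^A(y,\tau).
 \label{eq:Q}
\end{align}
Here $\cL_\xi$ is the Lie derivative in $y$: $\cL_\xi\rho=\xi\cdot\partial\rho$
for a scalar and $\cL_\xi J^\mu=\xi\cdot\partial J^\mu-J\cdot\partial\xi^\mu$
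for a vector. The last term is the analog, for a nonlinear density functional,
of the interaction momentum of pairwise Fokker actions~\cite{WF,Dettman}.
Appendix~\ref{app:Q} shows that every solution satisfies
\begin{equation}
 Q_\xi(\Sigma')=Q_\xi(\Sigma)
 \label{eq:cons}
\end{equation}
for any two slices. Energy, momentum, angular momentum, and the boost charges
are thus conserved along every foliation, at any strength of the potentials.

\subsection{Reduction to $6N$ degrees of freedom}
\label{sec:main}

Equation~\eqref{eq:eom} involves entire world lines, so it is not yet an
initial-value problem. A \textit{state} $z=\{x_i,u_i\}_{i=1}^N$ consists of
$N$ events on some slice and $N$ four-velocities. The states on a given slice
form a $6N$-dimensional space. We shall show that a state determines the
solution.

Fix any $\Gamma>1$. We call a solution \textit{$\Gamma$-bounded} if
$u_i(\tau)\cdot u_j(\tau')\le\Gamma$ for all $i$, $j$, $\tau$, and $\tau'$.
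This is an invariant condition. We also define
\begin{equation}
 \Gamma_1=\sqrt{\frac{1+\Gamma}{2}},\quad
 v_\Gamma=\sqrt{1-\Gamma^{-2}},\quad
 \sigma=\frac{1-v_\Gamma}{4},\quad v_*=1-2\sigma,\quad
 \Lambda=1+\ln N,\quad \lambda=\frac14\sqrt{\frac\sigma\Lambda},
\end{equation}
so that $v_\Gamma<v_*<1$. From now on, $|\cdot|$ is the Euclidean norm of the
components in an inertial frame, and $C$ denotes constants that depend only on
$\Gamma$. Estimates are written in units $m=L=1$.

Packets with speeds up to $v_*$ produce densities in the convex set
$\mathcal C$ of vectors $n=\rho_s\bar q$, where $\bar q$ is in the convex hull
of $\{q(u):|\bm v|\le v_*\}$ and $0<\rho_s\le N(2\pi L)^{-3/2}\sigma^{-1/2}$
[see Eq.~\eqref{eq:Kbound}]. We assume that $\cF$ is twice continuously
differentiable near $\mathcal C$. Its strength is measured by a number
$\epsilon$ such that
\begin{equation}
 |\partial\cF|\le\epsilon m,\qquad
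 (L^{-3/2}+\rho_s)\,|\partial^2\cF|\le\epsilon m
 \qquad\text{on }\mathcal C.
 \label{eq:eps}
\end{equation}
We assume throughout the paper that $\epsilon$ is finite for each $\Gamma$, as
it is for Skyrme potentials with exponent at least one. It is independent of
$N$ if the potentials saturate, in the sense that the left-hand sides stay
bounded at high density.

Our main result is the following. There are constants $C_0,C_1\ge1$, depending
only on $\Gamma$, such that the condition
\begin{equation}
 \kappa:=C_0\,\epsilon\,(1+\ln N)^2\le\tfrac12
 \label{eq:small}
\end{equation}
implies four properties.

\begin{enumerate}
\item[(i)] \textit{Uniqueness.} At most one $\Gamma$-bounded solution passes
through a given state.

\item[(ii)] \textit{Existence.} Such a solution exists if the Lorentz factors
of the state satisfy, in some frame,
\begin{equation}
 \sum_i(\gamma_i-1)+2C_1N\epsilon<\Gamma_1-1.
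 \label{eq:data}
\end{equation}

\item[(iii)] \textit{Foliation independence.} These solutions belong to a
Poincar\'e-invariant family $\mathcal S$ of $\Gamma$-bounded solutions, whose
states form a relatively open set $\mathcal D$ among all states. On
$\mathcal D$, the four-accelerations are locally Lipschitz and
Poincar\'e-covariant functions $\cA_i(z)$ of the state alone. Let $\hat s(x)$
be any smooth time function, with future-directed timelike gradient, whose
level sets are slices. For initial data in $\mathcal D$ on a level set, the
equations
\begin{equation}
 \frac{dx_i^\mu}{ds}=\frac{u_i^\mu}{u_i\cdot\partial\hat s(x_i)},\qquad
 \frac{du_i^\mu}{ds}=\frac{\cA_i^\mu(z)}{u_i\cdot\partial\hat s(x_i)}
 \label{eq:ode}
\end{equation}
have a unique global solution. It traces the member of $\mathcal S$ through
the initial state, whatever the choice of $\hat s$.

\item[(iv)] \textit{Cluster separability.} Let $z=(z_{\rm I},z_{\rm II})$.
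Suppose that $z$, and $z_{\rm I}$ by itself, lie on solutions with Lorentz
factors at most $\Gamma$ in a common frame. If the spatial distance between
the two groups of events in that frame is $d$, then
\begin{equation}
 |\cA_i(z)-\cA_i(z_{\rm I})|\le CN\epsilon\,e^{-\sigma\lambda d},
 \qquad i\in{\rm I}.
 \label{eq:cluster}
\end{equation}
\end{enumerate}

For any $N$ and any bound on the kinetic energy, Eqs.~\eqref{eq:small}
and~\eqref{eq:data} are met by first choosing $\Gamma$ and then taking a
sufficiently small nonzero coupling. The next three subsections prove these
statements.

\subsection{Self-consistent potentials}
\label{sec:fixed}

Choose a frame and a state $z$ with $\gamma_i\le\Gamma$. In coordinate time,
the density is $n(y)=\sum_i\int dt\,k(y-x_i;\bm v_i)$ with
$k^A(r;\bm v)=\gamma^{-1}q^A(u)K(r;u)$. The smallest eigenvalue of the
quadratic form $2(u\cdot r)^2-r^2$ is $(1-|\bm v|)/(1+|\bm v|)$, so that
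\begin{equation}
 K(r;u)\le(2\pi)^{-2}e^{-\sigma|r|^2/2}\qquad(|\bm v|\le v_*).
 \label{eq:Kbound}
\end{equation}
Derivatives in $r$ and $\bm v$ multiply $K$ by polynomials in $r$, and
$2\lambda|r|\le\sigma|r|^2/8+1/2$. Hence, for derivatives of order
$0\le|\alpha|\le3$,
\begin{equation}
 e^{2\lambda|r|}\,|\partial^\alpha k|\le Ce^{-\sigma|r|^2/8},\qquad
 |\partial k|\le C(1+|r|^2)\,k^s,
 \label{eq:k}
\end{equation}
where $k^s=K/\gamma$ is the scalar component.

Let $\mathcal X$ be the set of continuous trial potentials with
$|U(y)|\le\epsilon$. A trial potential could accelerate a packet indefinitely,
so we introduce a temporary speed limit. Let $B(\bm v)$ be a smooth convex
function on $|\bm v|<v_*$ that vanishes for $|\bm v|\le v_\Gamma$ and diverges
as $|\bm v|\to v_*$. For $U\in\mathcal X$, we propagate each packet forward
and backward from its data in $z$ with the Lagrangian
\begin{equation}
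 \ell=-\sqrt{1-\bm v^2}+B(\bm v)-V(x,\bm v),\qquad
 V=\int d^4y\,U_A(y)\,k^A(y-x;\bm v).
 \label{eq:ell}
\end{equation}
Wherever $|\bm v|\le v_\Gamma$, we have $\ell\,dt=-M\,d\tau$, and the motion
obeys Eq.~\eqref{eq:eom} in the potential $U$. The resulting world lines
define a density $n$ and a new potential
\begin{equation}
 \cT_zU=\partial\cF(n)\in\mathcal X.
\end{equation}

The map $\cT_z$ depends on the state but not on any slice. A slice
$x^0=T(\bm x)$ through $z$ is needed only to define a norm:
\begin{equation}
 \|U\|=\sup_ye^{-\lambda\varphi(y)}|U(y)|,\qquad
 \varphi(y)=|h(y)|+\sigma\psi(\bm y),\qquad h(y)=y^0-T(\bm y).
 \label{eq:norm}
\end{equation}
Here $\psi\ge0$ is any function with Lipschitz constant at most one. We take
$\psi=0$ except in the proof of (iv). The set $\mathcal X$ is complete in this
norm, and $|\varphi(y)-\varphi(x)|\le2|y-x|$.

Let $z'$ be another state with Lorentz factors at most $\Gamma$, and suppose
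that $|z-z'|:=\max_i(|x_i-x_i'|+|\bm v_i-\bm v_i'|)\le1/2$.
Appendix~\ref{app:T} shows that the trial world lines exist for all times and
that
\begin{align}
 \|\cT_zU-\cT_{z'}U'\|&\le\kappa\,\bigl(\|U-U'\|+|z-z'|\bigr),
 \label{eq:contr}\\
 |\cA_i(z;U)-\cA_i(z';U')|&\le
 C\bigl(e^{\lambda\varphi(x_i)}\|U-U'\|+\epsilon|z-z'|\bigr),
 \label{eq:acc}
\end{align}
where $\cA_i(z;U)$ is the four-acceleration in the trial potential and
$|\cA_i(z;U)|\le C\epsilon$. By the contraction mapping theorem, $\cT_z$ has
exactly one fixed point $U_z$. Since $\kappa\le1/2$, the triangle inequality
gives
\begin{equation}
 \|U_z-U_{z'}\|\le2\kappa|z-z'|,\qquad
 \|U-U_z\|\le2\|\cT_zU-U\|\quad(U\in\mathcal X).
 \label{eq:stab}
\end{equation}

Property (i) follows. In the rest frame of the velocity $u_1$ of the state,
any $\Gamma$-bounded solution through $z$ has speeds at most $v_\Gamma$. It
does not feel $B$, so its potential is the fixed point $U_z$. The potential
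and the state then determine the world lines.

\subsection{Removal of the speed limit}

The function $B$ singles out a frame, and we must show that it never acts.
Because it was added to the Lagrangian, time-translation symmetry is intact.
The world lines of $U_z$ therefore have a conserved energy $E$. It is given by
Eq.~\eqref{eq:Q} with $\xi=(1,\bm0)$ and with $p_i^0$ replaced by
$\bm v_i\cdot\partial\ell/\partial\bm v_i-\ell$. Appendix~\ref{app:Q} shows
that, on every slice,
\begin{equation}
 \Bigl|E-\sum_i[\gamma_i+e_B(\bm v_i)]\Bigr|\le C_1N\epsilon,\qquad
 e_B=\bm v\cdot\frac{\partial B}{\partial\bm v}-B.
 \label{eq:energy}
\end{equation}
Convexity and $B(\bm0)=0$ imply $e_B\ge0$. If
\begin{equation}
 E<E_*:=N-1+\Gamma_1-C_1N\epsilon,
 \label{eq:Estar}
\end{equation}
Eq.~\eqref{eq:energy} gives $\gamma_i(t)<\Gamma_1<\Gamma$ for all $i$ and $t$.
The world lines then solve the original EoMs. They are $\Gamma$-bounded
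because $u_i\cdot u_j\le2\Gamma_1^2-1=\Gamma$. Under Eq.~\eqref{eq:data},
$e_B$ vanishes on the initial slice, and Eq.~\eqref{eq:energy} implies
Eq.~\eqref{eq:Estar}. This proves (ii).

For (iii), let $\mathcal S$ consist of the solutions that have, in
\textit{some} frame, Lorentz factors at most $\Gamma$ and $E<E_*$. This family
is Poincar\'e invariant. Its members are $\Gamma$-bounded by the preceding
argument. By (i), each $z\in\mathcal D$ lies on exactly one member. This
defines $\cA_i(z)$ and makes it covariant.

Take $z\in\mathcal D$ and a frame as in the definition of $\mathcal S$. Nearby
states $z'$ have $\gamma_i'<\Gamma$. The energy of the fixed point is
continuous in the state (Appendix~\ref{app:T}), so they also satisfy
Eq.~\eqref{eq:Estar}. Hence $\mathcal D$ is open, and
$\cA_i(z')=\cA_i(z';U_{z'})$ near $z$. This function is Lipschitz by
Eqs.~\eqref{eq:acc} and~\eqref{eq:stab}.

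Finally, cut a member of $\mathcal S$ by the level sets of $\hat s$. The
resulting states lie in $\mathcal D$, and they obey Eq.~\eqref{eq:ode} because
$ds/d\tau_i=u_i\cdot\partial\hat s$. The right-hand side of
Eq.~\eqref{eq:ode} is locally Lipschitz, so Gr\"onwall's inequality excludes
any other solution with the same data. This proves (iii).

\subsection{Cluster separability and large systems}
\label{sec:cluster}

Consider a piece of a world line on which $\varphi\ge\varphi_0$. By
Eq.~\eqref{eq:k} and
$e^{-\lambda\varphi(y)}\le e^{-\lambda\varphi(x)}e^{2\lambda|y-x|}$, it
contributes at most $Ce^{-\lambda\varphi_0}e^{\lambda\varphi(y)}$ to $|n(y)|$.
Suppose that $U$ is generated by world lines that differ from those generating
$\cT_zU$ only by such pieces. Equations~\eqref{eq:eps} and~\eqref{eq:stab}
then give
\begin{equation}
 \|U-U_z\|\le CN\epsilon\,e^{-\lambda\varphi_0}.
 \label{eq:local}
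\end{equation}

To prove (iv), let $U$ be the potential of group I alone, and choose
$\psi(\bm y)=\min_{i\in{\rm I}}|\bm y-\bm x_i|$. The map $\cT_z$ reproduces
the world lines of group I and adds those of group II. The latter start at
$\varphi\ge\sigma d$. Away from their initial events, $|h|$ grows at a rate of
at least $2\sigma$, while $\sigma\psi$ changes at a rate of at most $\sigma$.
Thus Eq.~\eqref{eq:local} holds with $\varphi_0=\sigma d$. Since
$\varphi(x_i)=0$ for $i\in{\rm I}$, Eq.~\eqref{eq:acc} gives
Eq.~\eqref{eq:cluster}.

Condition~\eqref{eq:data} involves $N\epsilon$ because it must exclude the
transfer of the entire interaction energy to one packet. A slightly weaker
conclusion needs only Eq.~\eqref{eq:small}. Take any state with
$\gamma_i\le\Gamma_1$. Since the accelerations are at most $C\epsilon$, the
world lines of $U_z$ have $\gamma_i\le\Gamma$, and so obey the exact EoMs,
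throughout a slab $|h|\le\varphi_0=1/(C\epsilon)$. Any other world lines
through $z$ with these two properties, continued outside the slab in any way
with speeds below $v_*$, satisfy Eq.~\eqref{eq:local}. The accelerations at
$z$ are therefore fixed up to $CN\epsilon\exp[-\lambda/(C\epsilon)]$, which at
fixed $N$ is smaller than every power of the coupling.

\section{Applications}
\label{sec:app}

\subsection{Successive approximations}

The proof gives a procedure for computing the forces from the current state.
Set $U^{(0)}=0$ and $U^{(l+1)}=\cT_zU^{(l)}$. Since $\|U_z\|\le\epsilon$,
Eqs.~\eqref{eq:contr} and~\eqref{eq:acc} imply
\begin{equation}
 |\cA_i(z;U^{(l)})-\cA_i(z)|\le C\epsilon\kappa^l.
 \label{eq:iter}
\end{equation}
The constant does not depend on the slice. If a solution is cut by two slices
through the same event of packet $i$, the two approximate accelerations there
differ by at most $2C\epsilon\kappa^l$. This is of order $l+1$ in the
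coupling, whereas the difference in Eq.~\eqref{eq:oldforce} is of first order.

The first step uses straight world lines and requires no trial propagation:
\begin{equation}
 U^{(1)}(y)=\partial\cF\Bigl(\sum_jq(u_j)\,\tilde g(y-x_j;u_j)\Bigr).
 \label{eq:U1}
\end{equation}
Let $M^{(1)}$ be Eq.~\eqref{eq:M} with this potential. In $dp_i/d\tau_i$, the
coefficient of the acceleration is $m[1+O(\epsilon)]$. Therefore,
\begin{equation}
 m\cA_i^\mu=\Delta_i^{\mu\nu}\left[
 \frac{\partial M^{(1)}}{\partial x^\nu}
 -u^\alpha\frac{\partial^2M^{(1)}}{\partial x^\alpha\partial u^\nu}
 \right]_{x_i,u_i}+O(\epsilon\kappa),
 \label{eq:first}
\end{equation}
where the derivatives are taken at fixed $U^{(1)}$. For a nonlinear potential,
this is a four-dimensional integral with a Gaussian weight, in place of the
three-dimensional one of Ref.~\cite{NJM}.

\subsection{Linear scalar and vector potentials}

For $\cF=(c_s\rho_s^2+c_vJ^2)/2$, the integral can be performed. We define
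\begin{equation}
 \gamma_{ij}=u_i\cdot u_j,\qquad
 w_{ij}=\frac{u_j}{\gamma_{ij}}-u_i,\qquad
 R_{ij}=x_i-x_j-\frac{(x_i-x_j)\cdot u_i}{\gamma_{ij}}\,u_j.
 \label{eq:Rw}
\end{equation}
In the rest frame of packet $i$, $w_{ij}$ is the velocity of packet $j$, and
$R_{ij}$ is the equal-time separation from its straight-line extrapolation.
Appendix~\ref{app:pair} gives
\begin{align}
 m\cA_i^\mu=\sum_{j\ne i}\frac{e^{R_{ij}^2/4L}}{2L(4\pi L)^{3/2}}
 \biggl\{&\Bigl(c_v+\frac{c_s}{\gamma_{ij}}\Bigr)
 \Bigl[1-w_{ij}^2-\frac{(R_{ij}\cdot w_{ij})^2}{2L}\Bigr]R_{ij}^\mu\notag\\
 &-\Bigl(c_v+\frac{2c_s}{\gamma_{ij}}\Bigr)(R_{ij}\cdot w_{ij})\,w_{ij}^\mu
 \biggr\}+O(\epsilon\kappa).
 \label{eq:pair}
\end{align}
All products are Minkowski products. The $N$ forces require $O(N^2)$
operations, as in conventional QMD, and contain no foliation vector.
Equation~\eqref{eq:pair} also shows that the dynamics of Sec.~\ref{sec:main}
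has nonzero accelerations.

In the example of Sec.~\ref{sec:old}, Eq.~\eqref{eq:pair} replaces the square
root in Eq.~\eqref{eq:oldforce} by $(1+v^2)/\gamma$ for every $\beta$. Along
the straight lines, the square bracket is $1+v^2-v^4t^2/2L$. Its average with
the weight $e^{-v^2t^2/4L}$ is one, and the longitudinal force is odd in $t$.
The impulse~\eqref{eq:impulse} is thus reproduced.

\subsection{Nonrelativistic limit}

If all packets are at rest, $U^{(1)}$ is static, and its spatial components
vanish by rotational invariance. The second term of Eq.~\eqref{eq:first} then
drops out. By Eqs.~\eqref{eq:contr} and~\eqref{eq:acc}, speeds up to $v$
change the result by $O(\kappa v)$. We obtain
\begin{equation}
 m\frac{d\bm u_i}{d\tau_i}=-\int d^3x\,g(\bm x-\bm x_i)\,
 \bm\nabla U_{\rm nr}(\rho(\bm x))+O\bigl(\kappa(\epsilon+v)\bigr),
\end{equation}
where $g$ is the Gaussian at rest, $\rho=\sum_jg(\bm x-\bm x_j)$, and
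$U_{\rm nr}(\rho)=d\cF(\rho,\rho,\bm0)/d\rho$. As $\epsilon,v\to0$ at fixed
$N$, the error is negligible on the force scale $\epsilon$. The limit is the
QMD equation with the density-dependent potential integrated exactly.

\subsection{Difference from RQMD2 and limitations}

The present formulation and RQMD2 use the same densities for unaccelerated
packets and the same density-dependent functional. RQMD2 averages the
potential over a leaf of the foliation. Here the average is taken over a
spacetime region attached to the packet. A packet consequently responds to the
potential within a proper time of order $\sqrt L$ toward both the past and the
future, and this interval is dilated for a fast packet. As in RQMD2, there is
no causality on the scale of the packet. Also, the smeared current $J^\mu$
need not be divergence free during acceleration, although the number of
packets is conserved.

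Equations~\eqref{eq:eom}, \eqref{eq:shell}, and~\eqref{eq:cons} hold at any
coupling. The reduction to $6N$ variables is proved only under the sufficient
conditions of Sec.~\ref{sec:main}. We have not evaluated $C_0$ and $C_1$,
which come from worst-case estimates, and we do not claim that Au+Au
collisions satisfy these conditions. Exact conservation and exact foliation
independence refer to the converged forces, and truncated forces carry the
error~\eqref{eq:iter}. The collision term and potentials that depend on the
canonical momenta are not treated.

\section{Summary}
\label{sec:sum}

We have formulated the mean-field propagation of Gaussian wave packets through
a Poincar\'e-invariant action that contains no foliation. The variation
includes the velocity dependence of the profile, and the weak mass-shell
condition and ten conservation laws are exact. For weak potentials, we proved
that an invariant family of global solutions is described by $6N$ ordinary
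differential equations. These equations are cluster separable and give the
same world lines in every foliation. Foliation dependence is therefore not a
necessary consequence of having finitely many interacting degrees of freedom.

The forces follow from a convergent iteration. Its first step already moves
the foliation dependence from first to second order in the coupling, and gives
an explicit pair force for linear potentials. Whether the iteration converges
at nuclear strength, and how the new forces affect collective flow, remain to
be studied numerically.

\appendix

\section{Proof of Eqs.~(\ref{eq:cons}) and (\ref{eq:energy})}
\label{app:Q}

The profile is covariant. The displacement $\delta x_i=\xi(x_i)$,
$\delta u_i=(u_i\cdot\partial)\xi$ therefore changes $K_i^A$ by
$-\cL_\xi K_i^A$. Since $u_i\cdot\delta u_i=0$, Eq.~\eqref{eq:eom} gives
\begin{equation}
 \frac{d(\xi\cdot p_i)}{d\tau}
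 =\delta x_i\cdot\frac{\partial M}{\partial x_i}
 +\delta u_i\cdot\frac{\partial M}{\partial u_i}
 =-\int d^4y\,I_i,\qquad I_i:=U_A\cL_\xi K_i^A.
 \label{eq:id1}
\end{equation}
The Lorentz invariance of $\cF$ and $\partial\cdot\xi=0$ give
\begin{equation}
 \partial_\mu(\xi^\mu\cF)=U_A\cL_\xi n^A=\sum_i\int d\tau\,I_i.
 \label{eq:id2}
\end{equation}
Let $\vartheta=\Theta'-\Theta$. We use Eq.~\eqref{eq:id1} for the first term
of Eq.~\eqref{eq:Q}, and Eq.~\eqref{eq:id2} with the divergence theorem for
the second. The changes of the three terms add up to
\begin{equation}
 Q_\xi(\Sigma')-Q_\xi(\Sigma)=\sum_i\int d\tau\,d^4y\,I_i\,
 \bigl\{-\vartheta(x_i)+\vartheta(y)+[\vartheta(x_i)-\vartheta(y)]\bigr\}=0.
\end{equation}

To check convergence, choose $\Gamma$ above the Lorentz factors of the
solution, so that Eq.~\eqref{eq:k} applies and $U$ is bounded. Suppose that
world line $i$ crosses $\Sigma$ at time $t_i$. Then
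$|h(x_i(t))|\ge2\sigma|t-t_i|$. If $y$ lies on $\Sigma$, or on the side
opposite to $x_i(t)$, the vector $r=y-x_i(t)$ obeys $|r|\ge\sigma|t-t_i|$.
Hence
\begin{equation}
 |\partial^\alpha k(r;\bm v_i)|\le
 Ce^{-\sigma^3(t-t_i)^2/16}\,e^{-\sigma|r|^2/16}.
 \label{eq:cross}
\end{equation}
The same holds for $\Sigma'$. For large $|t|$, a point with
$\vartheta(y)\ne0$ is separated from $x_i(t)$ by one of the two slices. Since
$\xi$ grows at most linearly, all the integrals converge absolutely, and there
is no flux at infinity.

For the Lagrangian~\eqref{eq:ell}, the single-particle energy is
\begin{equation}
 e_i=\gamma_i+e_B(\bm v_i)+V-\bm v_i\cdot\frac{\partial V}{\partial\bm v_i}.
\end{equation}
It obeys $de_i/dt=\partial V/\partial t$, which is Eq.~\eqref{eq:id1} for time
translations. The proof above thus shows that $E$ is conserved in the presence
of $B$. By Eq.~\eqref{eq:k}, the terms with $V$ are at most $C\epsilon$ per
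packet. For the second term of Eq.~\eqref{eq:Q}, we use
$\xi^\mu d\Sigma_\mu=d^3y$ and $|\cF(n)|\le\epsilon|n|$. For the third, we use
$|U|\le\epsilon$. Integrating Eq.~\eqref{eq:cross} bounds each of them by
$CN\epsilon$, uniformly in the slice. This proves Eq.~\eqref{eq:energy}.

\section{Proof of Eqs.~(\ref{eq:contr}) and (\ref{eq:acc})}
\label{app:T}

\subsection{Motion in a trial potential}

Subscripts on $V$ and $\ell$ denote partial derivatives. The function $V$ is
smooth, and by Eq.~\eqref{eq:k} its derivatives up to third order satisfy
\begin{equation}
 |\partial^\alpha V|\le C\epsilon,\qquad
 |\partial^\alpha\delta V|\le C\|\delta U\|\,e^{\lambda\varphi(x)},
 \label{eq:V}
\end{equation}
where $\delta V$ is the change caused by $\delta U$. The Hessian of
$-\sqrt{1-\bm v^2}+B$ is at least the identity. For large enough $C_0$,
Eq.~\eqref{eq:small} thus gives $\ell_{vv}\ge1/2$. Since $\ell$ diverges at
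$|\bm v|=v_*$, the function $\bm p\cdot\bm v-\ell$ has a unique interior
maximum for each $\bm p$. Hence $\bm p=\ell_v$ has a smooth inverse
$\bm v(x,\bm p)$. The equations $\dot{\bm x}=\bm v$ and $\dot{\bm p}=-V_x$
have smooth, bounded right-hand sides, and so have unique global solutions.

For $|\bm v|\le v_\Gamma$, the acceleration is determined by
\begin{equation}
 \ell_{vv}\dot{\bm v}=-V_x+V_{vt}+V_{vx}\bm v,
\end{equation}
with $B$ absent. Equation~\eqref{eq:V} gives $|\cA_i|\le C\epsilon$. Changing
first $U$ and then $z$ gives Eq.~\eqref{eq:acc}.

\subsection{Response of a world line}

Join $(U,z)$ to $(U',z')$ by a straight segment in the variables $U$, $x_i$,
and $\bm v_i$. Let $\delta$ denote the derivative along the segment at fixed
$t$. Everywhere on the segment, the initial speeds are at most $v_\Gamma$, and
the initial events satisfy $|h|\le1$.

Consider one packet with initial time $t_0$. We take $t\ge t_0$, since the
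other direction is symmetric. Along the world line, $h\ge-1$, and $h$
increases at a rate of at least $2\sigma$. Therefore,
\begin{equation}
 \varphi(x(t))-\varphi(x(t'))\ge\sigma(t-t')-2,\qquad t\ge t'\ge t_0.
 \label{eq:grow}
\end{equation}
Put $f(t)=\|\delta U\|e^{\lambda\varphi(x(t))}$. The linearized equations are
\begin{equation}
 \delta\bm p=\ell_{vv}\delta\bm v-V_{vx}\delta\bm x-\delta V_v,\qquad
 \delta\dot{\bm p}=-V_{xx}\delta\bm x-V_{xv}\delta\bm v-\delta V_x.
\end{equation}
With Eq.~\eqref{eq:V} and $\ell_{vv}\ge1/2$, they imply
\begin{equation}
 |\delta\bm v|\le2|\delta\bm p|+C\epsilon|\delta\bm x|+Cf,\qquad
 |\delta\dot{\bm p}|\le C\epsilon(|\delta\bm x|+|\delta\bm p|)+Cf.
 \label{eq:lin}
\end{equation}
No upper bound on the derivatives of $B$ is needed.

Let $D=\mu|\delta\bm x|+|\delta\bm p|$ with $\mu=\sigma\lambda/8$. Almost
everywhere,
\begin{equation}
 \dot D\le\Bigl(2\mu+\frac{C\epsilon}{\mu}\Bigr)D+Cf
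 \le\frac{\sigma\lambda}{2}D+Cf.
\end{equation}
The last step requires $C\epsilon\le2\mu^2=\sigma^3/(512\Lambda)$, which
follows from Eq.~\eqref{eq:small} for large enough $C_0$.

At the initial event $B$ is absent, and a shift of $t_0$ contributes
$-\bm v\,\delta t_0$ to $\delta\bm x$ and $-\dot{\bm p}\,\delta t_0$ to
$\delta\bm p$. Hence $D(t_0)\le C[|\delta z|+f(t_0)]$.
Equation~\eqref{eq:grow} and $\varphi\ge0$ give
\begin{equation}
 f(t')\le e^2e^{-\sigma\lambda(t-t')}f(t),\qquad
 e^{\sigma\lambda(t-t_0)}\le e^2e^{\lambda\varphi(x(t))}.
\end{equation}
Gr\"onwall's inequality now yields
\begin{equation}
 D(t)\le e^{\sigma\lambda(t-t_0)/2}D(t_0)
 +C\int_{t_0}^tdt'\,e^{\sigma\lambda(t-t')/2}f(t')
 \le C\Bigl(|\delta z|+\frac{\|\delta U\|}{\lambda}\Bigr)
 e^{\lambda\varphi(x(t))}.
\end{equation}
Using Eq.~\eqref{eq:lin} and $\lambda^{-2}=16\Lambda/\sigma$, we conclude that
\begin{equation}
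 |\delta\bm x|+|\delta\bm v|\le C\Lambda\,\zeta\,e^{\lambda\varphi(x(t))},
 \qquad\zeta:=\|\delta U\|+|\delta z|.
 \label{eq:resp}
\end{equation}

\subsection{Response of the density}

The bound~\eqref{eq:resp} grows only exponentially in $t$, so we may
differentiate the density under the integral. With $r_j=y-x_j(t)$,
\begin{equation}
 |\delta n(y)|\le C\Lambda\zeta\,e^{\lambda\varphi(y)}
 \sum_j\int dt\,e^{2\lambda|r_j|}\,|\partial k(r_j;\bm v_j)|.
\end{equation}
We split each integral at $|r_j|=1/\lambda$. By the second inequality in
Eq.~\eqref{eq:k}, the inner parts add up to at most $C\Lambda\rho_s(y)$. By
the first, the outer parts add up to at most
\begin{equation}
 CNe^{-\sigma/(16\lambda^2)}\int dt\,e^{-\sigma(y^0-t)^2/16}
 \le CNe^{-\Lambda}\le C.
\end{equation}
Thus $|\delta n|\le C\Lambda^2\zeta(1+\rho_s)e^{\lambda\varphi}$. The factor
$1+\rho_s$ is absorbed by the bound on $\partial^2\cF$ in Eq.~\eqref{eq:eps}:
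\begin{equation}
 \|\delta(\cT_zU)\|=\|\partial^2\cF\,\delta n\|\le C\epsilon\Lambda^2\zeta.
\end{equation}
Integrating along the segment and taking $C_0\ge C$ proves
Eq.~\eqref{eq:contr}.

\subsection{Continuity of the energy}

As $z'\to z$, Eqs.~\eqref{eq:stab} and~\eqref{eq:resp} show that the
fixed-point potentials, positions, and velocities converge locally uniformly.
By conservation, we may evaluate both energies on the slice $t=0$. The terms
$e_i$ converge. The integrals in Eq.~\eqref{eq:Q} converge by dominated
convergence, since Eq.~\eqref{eq:cross} and
$|\bm x_i(t)-\bm x_i(0)|\le|t|$ provide a common Gaussian majorant. Hence $E$
is continuous in the state.

\section{Gaussian overlap and pair force}
\label{app:pair}

For linear potentials,
\begin{equation}
 M^{(1)}(x,u)=m+\sum_j(c_s+c_v\,u\cdot u_j)
 \int d^4y\,K(y-x;u)\,\tilde g(y-x_j;u_j).
\end{equation}
We consider one term. Let $\gamma$, $w$, and $R$ be the quantities in
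Eq.~\eqref{eq:Rw} with $(x_i,u_i)$ replaced by $(x,u)$. In the rest frame of
packet $j$, $\tilde g$ is static and has covariance matrix $L\bm1$.
Integrating $K$ over time leaves a Gaussian with covariance matrix
$L(\bm1+2\bm u\bm u^{\rm T})$. The convolution has covariance matrix
$2L(\bm1+\bm u\bm u^{\rm T})$, whose determinant is $(2L)^3\gamma^2$. With
$\bm r=\bm x-\bm x_j$, the integral is
\begin{equation}
 \frac{1}{(4\pi L)^{3/2}\gamma}
 \exp\Bigl[-\frac{\bm r^2-(\bm r\cdot\bm u)^2/\gamma^2}{4L}\Bigr]
 =\frac{G}{(4\pi L)^{3/2}\gamma},\qquad G:=e^{R^2/4L}.
\end{equation}
The contribution to $M^{(1)}$ is therefore $\eta(\gamma)G$, where
$\eta=(4\pi L)^{-3/2}(c_v+c_s/\gamma)$.

Let $\nabla_x$ and $\nabla_u$ be the gradients projected orthogonally to $u$.
Using $R\cdot u=0$, we find
\begin{equation}
 \nabla_xR^2=2R,\qquad\nabla_uR^2=-2(R\cdot w)R,\qquad
 \nabla_u\gamma=\gamma w,\qquad(u\cdot\partial_x)R=-w.
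\end{equation}
It follows that
\begin{align}
 \nabla_x(\eta G)&=\frac{\eta G}{2L}R,\qquad
 \nabla_u(\eta G)=G\Bigl[\gamma\eta'w-\frac{\eta}{2L}(R\cdot w)R\Bigr],\\
 (u\cdot\partial_x)\nabla_u(\eta G)&=\frac{G}{2L}
 \Bigl\{\eta\Bigl[w^2+\frac{(R\cdot w)^2}{2L}\Bigr]R
 +(\eta-\gamma\eta')(R\cdot w)\,w\Bigr\}.
\end{align}
Substituting these into Eq.~\eqref{eq:first}, with
$\eta-\gamma\eta'=(4\pi L)^{-3/2}(c_v+2c_s/\gamma)$, gives
Eq.~\eqref{eq:pair}. The term $j=i$ vanishes because $R=0$.

\end{document}
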